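\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{microtype}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\defemph}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title[A short proof of the dichotomy for automatic expansions]{A short proof of the dichotomy for $k$-automatic expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge 2$. Bell, Block Gorman, and Schulz proved that a $k$-automatic subset of $\N$ either is definable in $(\N,+,k^{\N})$ or, together with addition, defines every $k$-automatic set. We give a short elementary proof, in which the alternative is read off from the minimal automaton. The method also yields the dichotomy for subsets of $\N^m$.
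\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge 2$. A subset of $\N^m$ is called $k$-\defemph{automatic} when a finite automaton can decide membership in it by reading base-$k$ digits. By work of B\"uchi \cite{Buc60} and Bruy\`ere \cite{B85}, such sets can also be described in logical terms: they are the definable sets of $(\N,+,V_k)$, where $V_k(n)$ denotes the greatest power of $k$ dividing $n$.

A single automatic set may define much less than $V_k$ does. An eventually periodic subset of $\N$ adds nothing to Presburger arithmetic $(\N,+)$. B\`es \cite{Bes97} showed that every other $k$-automatic subset of $\N$ defines at least the set $k^{\N}$ of powers of $k$, and it follows from work of Semenov \cite{Sem80} that $(\N,+,k^{\N})$ is strictly weaker than $(\N,+,V_k)$. Bell, Block Gorman, and Schulz proved that no automatic subset of $\N$ produces a structure strictly between these two.

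\begin{thm}[{\cite[Theorem 1.1]{BBS26}}]\label{thm:main}
Suppose that $X\subseteq\N$ is $k$-automatic but not eventually periodic. If $X$ is not definable in $(\N,+,k^{\N})$, then every $k$-automatic set is definable in $(\N,+,X)$.
\end{thm}

Their proof, the only earlier one we know, starts with cycle languages. For these it constructs a function that approximates a variant of $V_k$, and controls the error through a case analysis of carries, Mahler equations, and a compactness argument. It then uses the additive basis theorem of Bell, Hare, and Shallit \cite{BHS18}, the structure theory of sparse languages, and Semenov's description of the unary sets definable from $k^{\N}$.

In this paper we give a proof that needs none of these tools. Label each natural number by the state to which it leads the automaton. For each power $t$ of $k$, the sequence of labels splits into blocks of length $t$, with one kind of block for each state. Suppose some state has two different loops of the same length, and its blocks have no common period. Then copies of its block of length $t$ can begin in only boundedly many residue classes modulo $t$. This property survives taking sums and differences, and the pigeonhole principle turns it into a definition of divisibility by $t$. If there is no such state, an induction along the automaton defines $X$ from $k^{\N}$. The theorems of B\"uchi--Bruy\`ere and B\`es, on which \cite{BBS26} also relies, are the only results we quote, and they enter only in the last lines of the proof.

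Several of the ideas have earlier sources. From \cite{BBS26} we keep the plan of detecting divisibility by comparing long stretches of $X$ and then taking sums, as well as the use of minimality to define the states. The description of automatic sequences by blocks is due to Cobham \cite{C72}. Lemmas \ref{lem:period} and \ref{lem:occ} are a weak form of recognizability for substitutions, in the spirit of Moss\'e \cite{Mos92}; see \cite{BPR23} for the general theory. Lemma \ref{lem:period} does the job of the Mahler equation argument in \cite[Lemma 3.8]{BBS26}. Our use of two loops is an easy relative of the argument in \cite{BHS18}, made easy by allowing subtraction. The induction in \S\ref{sec:tame} follows the usual decomposition of sparse languages \cite{SYZS92}, and its geometric series also appear in \cite{BBS26,Sch26}.

The paper is organized as follows. In \S\ref{sec:pre} we fix notation and state the two quoted results. In \S\ref{sec:wild} we give a condition under which $V_k$ is definable. In \S\ref{sec:tame} we treat the remaining case and finish the proof of Theorem \ref{thm:main}. Finally, \S\ref{sec:fur}, which is not needed for that proof, extends the dichotomy to subsets of $\N^m$ and answers a question from \cite{BBS26}.

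\section{Preliminaries}\label{sec:pre}

\subsection{Definability}

We freely use the order, constants, multiplication by a constant, and congruence modulo a constant, all of which are definable in $(\N,+)$. The value of $V_k(0)$ is immaterial. A family $(D_t)_{t\in k^{\N}}$ of subsets of $\N$ is \defemph{definable} if the relation $\{(t,x): t\in k^{\N},\ x\in D_t\}$ is.

\begin{fact}[B\"uchi--Bruy\`ere; see \cite{BHMV94}]\label{fact:bb}
The $k$-automatic subsets of $\N^m$ are the subsets definable in $(\N,+,V_k)$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{Bes97}}]\label{fact:bes}
If $X\subseteq\N$ is $k$-automatic and not eventually periodic, then $k^{\N}$ is definable in $(\N,+,X)$.
\end{fact}

\subsection{Finite automata}

Let $\Sigma_k=\{0,\dots,k-1\}$. For $w\in\Sigma_k^*$, write $[w]$ for the number that $w$ represents in base $k$, with the most significant digit first and leading zeros allowed. The empty word is $\varepsilon$.

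Until the end of \S\ref{sec:tame} we fix a $k$-automatic set $X\subseteq\N$, and we let $\calA=(Q,q_0,\Sigma_k,\delta,F)$ be the minimal complete deterministic automaton accepting $\{w:[w]\in X\}$. For $q\in Q$ put $L_q=\{w:\delta(q,w)\in F\}$. By minimality, every state is reachable from $q_0$ and the languages $L_q$ are pairwise distinct. Since $[0w]=[w]$, it follows that $\delta(q_0,0)=q_0$. We therefore have a well-defined surjection
\[
s:\N\to Q,\qquad s([w])=\delta(q_0,w).
\]
Each fibre of $s$ is definable in $(\N,+,X)$. Indeed, finitely many words $z$ suffice to tell the languages $L_q$ apart, and $z\in L_{s(n)}$ if and only if $k^{|z|}n+[z]\in X$.

\subsection{Blocks and periods}

Let $\sigma:Q^*\to Q^*$ be the morphism given by
\[
\sigma(q)=\delta(q,0)\,\delta(q,1)\cdots\delta(q,k-1).
\]
We number the positions in a word from $0$. The \defemph{block} $\sigma^j(q)$ has length $k^j$, and for $|w|=j$ its letter in position $[w]$ is $\delta(q,w)$. Hence
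\begin{equation}\label{eq:block}
s(nt)\,s(nt+1)\cdots s(nt+t-1)=\sigma^j(s(n))\qquad\text{for } t=k^j,\ n\in\N.
\end{equation}

An integer $p\ge1$ is a \defemph{period} of a word if any two of its letters at distance $p$ are equal. This holds vacuously when $p$ is at least the length of the word. A multiple of a period is a period, and if $p$ is a period of a word over $Q$, then $kp$ is a period of its image under $\sigma$.

\begin{defn}
A \defemph{loop} at a state $q$ is a word $u$ with $\delta(q,u)=q$. The state $q$ is \defemph{branching} if it has two distinct loops of the same length. It is \defemph{periodic} if the blocks $\sigma^j(q)$, $j\ge0$, have a common period.
\end{defn}

\begin{exam}
For $X=k^{\N}$, the only branching state is the rejecting sink, which is periodic. For $k=2$ and $X$ the set of numbers with odd binary digit sum, $q_0$ has the loops $00$ and $11$. It is not periodic, since its blocks are prefixes of the Thue--Morse word of unbounded length.
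\end{exam}

\section{Proof of the dichotomy: defining $V_k$}\label{sec:wild}

This section is devoted to the following result.

\begin{thm}\label{thm:wild}
If some state of $\calA$ is branching but not periodic, then $V_k$ is definable in $(\N,+,k^{\N},X)$.
\end{thm}

We first show that the blocks of a non-periodic state have only long periods, and deduce that their occurrences are nearly aligned with the multiples of their length. We then show that this approximate information is enough.

\begin{lem}\label{lem:period}
If $q$ is not periodic, then there is $C\in\N$ such that, for all $i$, every period of $\sigma^i(q)$ exceeds $k^{i-C}$.
\end{lem}

\begin{proof}
Let $E$ be the set of two-letter words that occur in some block $\sigma^c(q)$. As $E$ is finite, we can choose $C$ so that each of them occurs in some $\sigma^c(q)$ with $c\le C$.

Suppose that $\sigma^i(q)$ has a period $p\le k^{i-C}$, and put $P=k^Cp\le k^i$. For $c\le C$, the word $\sigma^{i+c}(q)$ has period $k^cp$, and hence period $P$. Thus $P$ is a period of $\sigma^i(ab)$ for every $ab\in E$.

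Now let $c\ge1$ be arbitrary. Since $P\le k^i$, any two positions at distance $P$ in $\sigma^i(\sigma^c(q))$ lie in a common factor $\sigma^i(ab)$ with $ab\in E$. So $P$ is a period of $\sigma^j(q)$ for all $j>i$. Then $k^iP$ is a period of $\sigma^j(q)$ for all $j\ge0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:occ}
Suppose that $q$ is not periodic, and let $C$ be as in Lemma \ref{lem:period}. For $t=k^j$, put
\[
O_t=\{x\in\N: s(x)\,s(x+1)\cdots s(x+t-1)=\sigma^j(q)\}.
\]
Then the family $(O_t)$ is definable in $(\N,+,k^{\N},X)$, and each $O_t$ meets at most $|Q|^2k^C$ residue classes modulo $t$.
\end{lem}

\begin{proof}
Fix $n_0$ with $s(n_0)=q$. By \eqref{eq:block}, we have $x\in O_t$ if and only if $s(x+r)=s(n_0t+r)$ for all $r<t$. This proves definability.

If $nt+r\in O_t$ with $0\le r<t$, then by \eqref{eq:block} the word $\sigma^j(q)$ occurs at position $r$ of $\sigma^j(ab)$, where $ab=s(n)s(n+1)$. The distance between two occurrences of $\sigma^j(q)$ in one word is a period of $\sigma^j(q)$, so it exceeds $t/k^C$. Each of the $|Q|^2$ words $ab$ therefore accounts for at most $k^C$ values of $r$.
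\end{proof}

\begin{lem}\label{lem:pigeon}
Let $(D_t)_{t\in k^{\N}}$ be a definable family in an expansion of $(\N,+,k^{\N})$. Suppose there are integers $d,M\ge1$ such that each $D_t$ contains $dt\N$ and meets at most $M$ residue classes modulo $t$. Then this expansion defines $V_k$.
\end{lem}

\begin{proof}
We claim that $t\in k^{\N}$ divides $x\in\N$ if and only if
\begin{equation}\label{eq:div}
\exists y\ \Bigl(\ \bigwedge_{i=1}^{M} iy\in D_t\ \wedge \bigvee_{0\le a<d\cdot M!} x=M!\,y+at\ \Bigr).
\end{equation}
If $t$ divides $x$, write $x/t=d\cdot M!\cdot b+a$ with $0\le a<d\cdot M!$, and take $y=dtb$. Conversely, suppose \eqref{eq:div} holds. The $M+1$ numbers $0,y,\dots,My$ lie in $D_t$, so two of them are congruent modulo $t$. Then $t$ divides $iy$ for some $1\le i\le M$, so it divides $M!\,y$, and hence $x$.

As $d$ and $M$ are constants, \eqref{eq:div} is a first-order formula. For $x\ge1$, the largest $t\in k^{\N}$ that satisfies it is $V_k(x)$.
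\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $q$ be a non-periodic state with loops $u,v$ such that $|u|=|v|$ and $d:=[v]-[u]>0$. Put $K=k^{|u|}$, and take $O_t$ and $C$ as in Lemma \ref{lem:occ}. Let $D_t$ be the set of natural numbers of the form
\[
(x_1-y_1)+\dots+(x_{K-1}-y_{K-1})\qquad\text{with all } x_i,y_i\in O_t.
\]
The family $(D_t)$ is definable, and $D_t$ meets at most $(|Q|^2k^C)^{2K-2}$ classes modulo $t$. By Lemma \ref{lem:pigeon}, it remains to show that $dt\N\subseteq D_t$.

Let $B$ be the set of natural numbers whose base-$K$ digits are all $0$ or $1$, and fix a word $w$ with $\delta(q_0,w)=q$. Given $b=\sum_{i<n}b_iK^i\in B$, put $z_i=u$ if $b_i=0$ and $z_i=v$ if $b_i=1$. Then
\begin{equation}\label{eq:diff}
[wz_{n-1}\cdots z_0]-[wu^n]=bd.
\end{equation}
Both words on the left lead from $q_0$ to $q$. By \eqref{eq:block}, their values multiplied by $t$ lie in $O_t$, so $bdt$ is a difference of two elements of $O_t$. Every natural number is a sum of $K-1$ elements of $B$, as one sees digit by digit. Hence $dt\N\subseteq D_t$.
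\end{proof}

\section{Proof of the dichotomy: the remaining case}\label{sec:tame}

We now prove the counterpart of Theorem \ref{thm:wild}.

\begin{thm}\label{thm:tame}
If every branching state of $\calA$ is periodic, then $X$ is definable in $(\N,+,k^{\N})$.
\end{thm}

Because of leading zeros, it is convenient to record the length of a word along with its value. We call a language $L$ \defemph{tame} if the relation
\[
\widehat L=\{([w],k^{|w|}):w\in L\}
\]
is definable in $(\N,+,k^{\N})$. Finite languages are tame, and so are finite unions of tame languages.

\begin{lem}\label{lem:closure}
If $L$ is tame and $u$ is a word, then $uL$ and $u^*L$ are tame.
\end{lem}

\begin{proof}
We may assume that $u\ne\varepsilon$; put $K=k^{|u|}$. The relation $\widehat{uL}$ is the image of $\widehat L$ under the definable map $(x,t)\mapsto(x+[u]t,Kt)$. Summing a geometric series, we see that $\widehat{u^*L}$ consists of the pairs
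\[
\Bigl(x+[u]\,\frac{T-t}{K-1},\ T\Bigr)\qquad\text{with } (x,t)\in\widehat L \text{ and } T/t\in K^{\N}.
\]
For $t,T\in k^{\N}$, the condition $T/t\in K^{\N}$ is equivalent to $T\ge t$ and $T\equiv t\pmod{K-1}$, because $k^{|u|}-1$ divides $k^n-1$ exactly when $|u|$ divides $n$. So this relation is definable too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Since $X$ is a projection of $\widehat{L_{q_0}}$, it suffices to show that every $L_q$ is tame. We use induction on the number of states reachable from $q$, counting $q$ itself. Thus we may assume that $L_{q'}$ is tame whenever $q'$ is reachable from $q$ but $q$ is not reachable from $q'$.

Suppose first that $q$ is periodic, and let $p$ be a common period of its blocks. For $x<t=k^j$, we have $(x,t)\in\widehat{L_q}$ if and only if the letter in position $x$ of $\sigma^j(q)$ lies in $F$. This condition is unchanged when $x$ is replaced by its remainder modulo $p$. So it is enough to show that $\{w\in L_q:[w]<p\}$ is tame. This language is a finite union of languages $L_q\cap0^*z$. As the sequence $(\delta(q,0^n))_n$ is eventually periodic, each of these is a finite union of single words and languages $(0^e)^*0^nz$. Lemma \ref{lem:closure} now applies.

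Suppose next that $q$ has no non-empty loop. Then
\[
L_q=(L_q\cap\{\varepsilon\})\cup\bigcup_{a\in\Sigma_k}aL_{\delta(q,a)},
\]
which is tame by induction and Lemma \ref{lem:closure}.

In the remaining case, $q$ is not branching and has a non-empty loop $u$. If $|v|=|u|$ and $v\ne u$, then $q$ is not reachable from $\delta(q,v)$: were $vz$ a loop at $q$, the words $uvz$ and $vzu$ would be distinct loops of the same length. Removing as many copies of $u$ as possible from the front of a word gives
\[
L_q=u^*\Bigl(\{w\in L_q:|w|<|u|\}\ \cup\bigcup_{|v|=|u|,\ v\ne u}vL_{\delta(q,v)}\Bigr),
\]
which is again tame by induction and Lemma \ref{lem:closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X$ is not definable in $(\N,+,k^{\N})$. By Theorem \ref{thm:tame}, some state is branching but not periodic, so $(\N,+,k^{\N},X)$ defines $V_k$ by Theorem \ref{thm:wild}. By Fact \ref{fact:bes}, the structure $(\N,+,X)$ defines $k^{\N}$, and therefore $V_k$. By Fact \ref{fact:bb}, it defines every $k$-automatic set.
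\end{proof}

In the other alternative, where $X$ is definable in $(\N,+,k^{\N})$ and not eventually periodic, Fact \ref{fact:bes} shows that $(\N,+,X)$ and $(\N,+,k^{\N})$ have the same definable sets.

\section{Further results}\label{sec:fur}

The case of subsets of $\N^m$ is left open in \cite[\S5]{BBS26}, partly because Semenov's description covers only unary sets. A recent theorem of Schulz \cite{Sch26} settles it for sets with $o(n)$ points in $[0,n]^m$. Our argument avoids Semenov's description, and it adapts to every arity.

\begin{thm}\label{thm:higher}
Let $X\subseteq\N^m$ be $k$-automatic. If $X$ is not definable in $(\N,+,k^{\N})$, then $(\N,+,X)$ defines $V_k$.
\end{thm}

Letters are now $m$-tuples of digits, so that $[w]\in\N^m$. We define $\calA$, $L_q$, the map $s:\N^m\to Q$, loops, and tame languages as before. The fibres of $s$ are still definable, and Lemma \ref{lem:closure} holds with the same proof. The block $\sigma^j(q)$ is the array on $\{0,\dots,k^j-1\}^m$ with entry $\delta(q,w)$ at $[w]$, for $|w|=j$. We apply $\sigma^j$ to an array by replacing each entry with its block; the analogue of \eqref{eq:block} says that $\sigma^j$ fixes $s$.

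A vector $d\in\Z^m$ is a \defemph{period} of a block if any two entries whose positions differ by $d$ are equal. Multiples of periods are periods, since a cube is convex. We say that $q$ is \defemph{periodic along} $d$ if, for some integer $p\ge1$, the vector $pd$ is a period of every $\sigma^j(q)$. Finally, let
\[
\Delta_q=\{[v]-[u]: u,v\text{ are distinct loops at $q$ of the same length}\}.
\]

\begin{lem}\label{lem:wildm}
If some state $q$ is not periodic along some $d\in\Delta_q$, then $V_k$ is definable in $(\N,+,k^{\N},X)$.
\end{lem}

\begin{proof}
Put $h=\|d\|_\infty$, and let $E$ be the set of $2\times\dots\times2$ subarrays of the blocks $\sigma^c(q)$, $c\ge1$. Two positions of $\sigma^i(\sigma^c(q))$ whose difference has norm at most $k^i$ lie in the image of one such subarray. With this $E$, the proof of Lemma \ref{lem:period} gives a constant $C$ such that $ph>k^{i-C}$ whenever $p\ge1$ and $pd$ is a period of $\sigma^i(q)$.

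Write $d=[v]-[u]$ as in the definition of $\Delta_q$, put $K=k^{|u|}$, and fix $w$ with $\delta(q_0,w)=q$. For $t=k^j$, let $O_t$ be the set of $y\in\N$ such that, for some $n$, the block $\sigma^j(q)$ occurs in $s$ with its origin at $t[wu^n]+yd$. This family is definable: an occurrence can be tested against the one at $t[w]$, and
\[
t[wu^n]=[w]T+[u]\,\frac{T-t}{K-1}\qquad\text{for } T=K^nt.
\]
The identity \eqref{eq:diff} shows that $tB\subseteq O_t$, with $B$ as in the proof of Theorem \ref{thm:wild}. So the $(K-1)$-fold sumset of $O_t$ contains $t\N$. By Lemma \ref{lem:pigeon}, it suffices to bound the number of classes modulo $t$ met by $O_t$, independently of $t$.

Let $y=y't+r\in O_t$ with $0\le r<t$. The corresponding occurrence has origin $t\xi+rd$, where $\xi=[wu^n]+y'd$. Let $\pi$ be the array $x\mapsto s(\xi+x)$, defined for those $x\in\{-h,\dots,h\}^m$ with $\xi+x\in\N^m$. Then $\sigma^j(q)$ occurs in $\sigma^j(\pi)$ with origin $rd$. There are at most $(|Q|+1)^{(2h+1)^m}$ possibilities for $\pi$. If $r<r'$ come from the same $\pi$, then $(r'-r)d$ is a period of $\sigma^j(q)$, so $r'-r>t/(hk^C)$. Each $\pi$ thus accounts for at most $hk^C$ values of $r$.
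\end{proof}

\begin{lem}\label{lem:tamem}
If every state $q$ is periodic along every $d\in\Delta_q$, then $X$ is definable in $(\N,+,k^{\N})$.
\end{lem}

\begin{proof}
We show that $L_q$ is tame, by the same induction as in Theorem \ref{thm:tame}. Let $W$ be the $\Q$-span of $\Delta_q$, and choose a basis of $W$ consisting of vectors $d_i=[v_i]-[u_i]\in\Delta_q$, $1\le i\le r$. Choose $p\ge1$ so that each $pd_i$ is a period of every $\sigma^j(q)$. The group $\Lambda$ generated by the $pd_i$ has finite index $N$ in $W\cap\Z^m$.

We claim that every element of $\Lambda$ is a period of every $\sigma^j(q)$. Take two positions of $\sigma^j(q)$ that differ by an element of $\Lambda$, and join them by a path in $\Z^m$ with steps $\pm pd_i$. The word $g=(u_1v_1\cdots u_rv_r)^n$ is a loop at $q$, so $\sigma^j(q)$ occurs in $\sigma^{j+|g|}(q)$ with origin $k^j[g]$. In any coordinate in which the path moves, the digits of $u_1v_1\cdots u_rv_r$ are not all equal. In that coordinate, the distances from $[g]$ to $0$ and to $k^{|g|}$ therefore tend to infinity with $n$. For large $n$, the path translated by $k^j[g]$ stays inside $\sigma^{j+|g|}(q)$, and so all the entries along it agree. This proves the claim.

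Let $S$ be the strongly connected component of $q$. For $a\in S$ and $\rho\in(\Z/N\Z)^m$, consider the regular language
\[
L_{a,\rho}=\{w:\delta(q,w)=a,\ [w]\equiv\rho \pmod N\}.
\]
If $w,w'\in L_{a,\rho}$ have the same length, then appending a word that leads from $a$ to $q$ shows that $[w]-[w']\in W$. Hence $[w]-[w']\in W\cap N\Z^m\subseteq\Lambda$.

Every regular language contains a finite union of languages $xy^*z$ having the same set of lengths. Indeed, if $\ell$ is a pumping length, then pumping one word of length at least $\ell$ from each available class of lengths modulo $\ell!$ misses only finitely many lengths, and these can be supplied by single words. Choose such a sublanguage of each $L_{a,\rho}$, and let $R_a$ be their union over $\rho$. By induction and Lemma \ref{lem:closure}, the language
\[
L'=\bigcup_{a\in S}R_a\Bigl((L_a\cap\{\varepsilon\})\ \cup\bigcup_{\alpha\,:\,\delta(a,\alpha)\notin S}\alpha L_{\delta(a,\alpha)}\Bigr)\subseteq L_q,
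\]
where $\alpha$ ranges over letters, is tame.

Given a word of $L_q$, take its longest prefix that leads from $q$ to a state $a\in S$. Replace this prefix by a word of $R_a$ with the same length and the same value modulo $N$. The result lies in $L'$, and the value has changed by an element of $\Lambda$. Together with the claim, this shows that $(x,t)\in\widehat{L_q}$ if and only if $x\in[0,t)^m$ and $(x',t)\in\widehat{L'}$ for some $x'\in x+\Lambda$. Since congruence modulo $\Lambda$ is Presburger-definable, $L_q$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemmas \ref{lem:wildm} and \ref{lem:tamem}, the structure $(\N,+,k^{\N},X)$ defines $V_k$. Michaux and Villemaire \cite[Theorem 5.1]{MV96} proved that if $X\subseteq\N^m$ is not Presburger-definable, then $(\N,+,X)$ defines a subset of $\N$ that is not eventually periodic. Here that subset is $k$-automatic by Fact \ref{fact:bb}, so $(\N,+,X)$ defines $k^{\N}$ by Fact \ref{fact:bes}.
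\end{proof}

By Semenov's description \cite[Theorem 5]{Sem80}, some $k$-automatic subset of $\N$ is not definable in $(\N,+,k^{\N})$; see also \cite[\S2]{Sch26}. The two alternatives of the dichotomy thus exclude each other. In particular, a $k$-automatic subset of $\N$ is definable in $(\N,+,k^{\N})$ exactly when every branching state of its minimal automaton is periodic. We also obtain a positive answer to \cite[Question 5.4]{BBS26}.

\begin{cor}\label{cor:unary}
Let $X\subseteq\N^m$ be $k$-automatic. If every subset of $\N$ definable in $(\N,+,X)$ is definable in $(\N,+,k^{\N})$, then so is $X$.
\end{cor}

\begin{proof}
Otherwise $(\N,+,X)$ would define every $k$-automatic subset of $\N$, by Theorem \ref{thm:higher} and Fact \ref{fact:bb}.
\end{proof}

Our argument depends on the automaton throughout, and so it leaves the following question open. Schulz \cite{Sch26} conjectures that the answer is yes.

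\begin{ques}
Let $X\subseteq\N^m$ be arbitrary. If $(\N,+,k^{\N},X)$ and $(\N,+,k^{\N})$ define the same subsets of $\N$, must $X$ be definable in $(\N,+,k^{\N})$?
\end{ques}

\end{document}
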